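# The Kodaira dimension of commutator coverings of Siegel threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $t$, the Kodaira dimension of the maximal abelian covering $\mathcal A_t^{com}$ of the moduli space of $(1,t)$-polarized abelian surfaces. It is of general type with exactly eight exceptions. It is rationally connected for $t=1,2,4,5$, and has Kodaira dimension $0$ for $t=11$, $1$ for $t=6,17$ and $2$ for $t=29$. In particular the two Calabi–Yau candidates of Gritsenko and Hulek, $t=3$ and $t=7$, are of general type. We also prove that the geometric genus equals $1$ if and only if $t=3,7,9$ or $11$.

## Introduction

The subject of this paper is the birational geometry of the threefolds
$$\mathcal A_t^{com}=\Gamma_t'\backslash\mathbb H_2\longrightarrow \mathcal A_t=\Gamma_t\backslash\mathbb H_2,$$
where $\Gamma_t$ is the paramodular group and $\Gamma_t'$ is its commutator subgroup. Birational invariants always refer to a smooth projective model.

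Gritsenko and Hulek [GH1, Theorem 0.1] proved that $p_g(\mathcal A_t^{com})=0$ exactly for $t=1,2,4,5$, and that $p_g=1$ for $t=3,7$. They proposed the last two threefolds as candidates for Calabi–Yau varieties. Our main result is the complete classification by Kodaira dimension.

**Theorem 0.1.** *The threefold $\mathcal A_t^{com}$*

1. *is rationally connected for $t=1,2,4,5$;*
2. *has Kodaira dimension $0$ for $t=11$, and is then birational to a Calabi–Yau threefold with at most terminal singularities;*
3. *has Kodaira dimension $1$ for $t=6,17$;*
4. *has Kodaira dimension $2$ for $t=29$;*
5. *is of general type for every other $t$.*

Thus neither candidate is Calabi–Yau, and the series contains exactly one Calabi–Yau threefold. We also complete the second part of the theorem of Gritsenko and Hulek.

**Theorem 0.2.** *$\mathcal A_t^{com}$ has geometric genus $1$ if and only if $t=3,7,9$ or $11$.*

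The earlier general type results for $\mathcal A_t^{com}$ that we know of are inherited from $\mathcal A_t$. For a prime $p$, the space $\mathcal A_{p^2}$ is of general type if $p\ge 11$ [GS]. So is $\mathcal A_p$ if $p\ge173$ [S], and more generally if $p>71$ or $p=37,43,53,61,67$ [E]. These proofs use a cusp form of weight $2$, and we take this idea from them. The level $2$ and level $3$ coverings of $\mathcal A_3$ were treated in [GH2].

Section 1 contains the facts we need about characters, reflections and liftings. In section 2 we show that a weight $2$ cusp form vanishing on the ramification divisor forces general type, with no condition on the singularities. Such forms come from representations of $t$ by four positive squares, which explains the numbers $11,17,29$. In section 3 we prove an inequality for orders of Jacobi forms and use it to treat the eight exceptions. Theorem 0.2 is proved in section 4.

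## §1. Characters, reflections and liftings

We follow the conventions of [GH1]. Thus $\Gamma_t\subset Sp_4(\mathbb Q)$ is the stabilizer of $\Lambda=\langle e_1,e_3\rangle\oplus\langle e_2,te_4\rangle$. The two summands give embeddings $i,j:SL_2(\mathbb Z)\to\Gamma_t$. We write
$$Z=\begin{pmatrix}\tau&z\\ z&\omega\end{pmatrix},\quad \mathbf e(x)=e^{2\pi ix},\quad q=\mathbf e(\tau),\quad r=\mathbf e(z),\quad s=\mathbf e(t\omega).$$
The group $\Gamma_t^+$ is generated by $\Gamma_t$ and the involution $V_t$ interchanging $q$ and $s$. For $x,y,w\in\mathbb Z$ let $[x,y,w]\in\Gamma_t$ be the translation of $(\tau,z,t\omega)$ by $(x,y,w)$. Put $A=[1,0,0]$, $B=[0,0,1]$ and $I=j(-1)$, so that $I$ acts by $z\mapsto -z$.

Let $t_1=(t,12)$ and $t_2=(2t,12)$. By [GH1, Theorem 2.1] and its proof, the abelian group $\Gamma_t/\Gamma_t'$ has generators $A,B$ and defining relations
$$A^{t_2}=B^{t_2}=1,\qquad A^{t_1}=B^{t_1}.\tag{1.1}$$
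Step 1 of that proof shows $[t,1,0]\in\Gamma'_t$. Also, $-1$ is the element of order $2$ of $SL_2(\mathbb Z)^{ab}=\mathbb Z/12$. Hence, modulo $\Gamma_t'$,
$$[x,y,w]\equiv A^{x-ty}B^w,\qquad I\equiv B^6,\qquad -1\equiv A^6B^6.\tag{1.2}$$
Conjugation by $\operatorname{diag}(1,d,1,d^{-1})$ embeds $\Gamma_{td^2}$ in $\Gamma_t$. This gives finite surjective maps
$$\mathcal A^{com}_{td^2}\longrightarrow\mathcal A_t^{com}.\tag{1.3}$$

We shall use the forms $\Delta_5,\Delta_2,\Delta_1,\Delta_{1/2}$ for $\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4$. They have the indicated weights, with a character or multiplier system. Each vanishes simply on the translates of $\{z=0\}$ and nowhere else. The first three are cusp forms and the last is not [GH2, §1].

Let $\vartheta$ be the odd Jacobi theta-series, and put $\vartheta_a=\vartheta(\tau,az)$, $\vartheta_a^*=\eta\vartheta_{2a}/\vartheta_a$ and $\vartheta^*=\vartheta_1^*$. The forms $\vartheta_a$ and $\vartheta_a^*$ are holomorphic Jacobi forms of weight $\frac12$, with indices $a^2/2$ and $3a^2/2$ and multipliers $v_\eta^3$ and $v_\eta$ on $SL_2(\mathbb Z)$. Any product of them with a positive power of $\eta$ is a cusp form.

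**Lifting theorem** ([G], [GN, Theorem 1.12]; see [GH1, (1.8)–(1.9)]). *Let $Q\mid12$. Let $\phi$ be a Jacobi cusp form of integral weight $k$, index $t/Q\in\frac12\mathbb Z$ and character $v_\eta^{24/Q}\times v_H^{2t/Q}$. The sum of the normalized Hecke transforms $\phi|T_-^{(Q)}(m)\,s^{m/Q}$ over $m\equiv1\bmod Q$ is a cusp form*
$$\operatorname{Lift}(\phi)=\phi\, s^{1/Q}+\cdots$$
*of weight $k$ for $\Gamma_t$, with a character $\chi_Q$ of order $Q$. The sum over $m\equiv-1\bmod Q$ is a cusp form, possibly zero, with character $\chi_Q^{-1}$.*

All these are cusp forms for $\Gamma_t'$ with trivial character.

An element $\gamma\in\Gamma_t$ whose fixed locus is a surface has eigenvalues $1,1,-1,-1$. We call it a *reflection* and the surface its *mirror*. Its eigenlattices $\Lambda_\pm$ satisfy $2\Lambda\subset\Lambda_+\oplus\Lambda_-$. We say that $\gamma$ is *split* if $\Lambda=\Lambda_+\oplus\Lambda_-$, that is, if $\gamma$ is trivial on $\Lambda/2\Lambda$.

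**Lemma 1.1.**

1. *If $4\mid t$, then $\Gamma_t'$ has no element of order $2$.*
2. *A weight $2$ cusp form for $\Gamma_t$ with a quadratic character vanishes on every mirror.*
3. *A weight $k$ cusp form for $\Gamma_t$ with a character of order $Q$ vanishes to order at least $12/Q-k$ on every split mirror.*
4. *Every reflection in $\Gamma_9'$ is split. Every non-split mirror of $\Gamma_{14}$ is equivalent to $\{z=\frac12\}$.*

*Proof.* (1) With respect to the two summands of $\Lambda$, an element of $\Gamma_t$ has the form $\left(\begin{smallmatrix}M_1&t*\\ *&M_2\end{smallmatrix}\right)$. Reducing $(M_1,M_2)$ gives a homomorphism to $SL_2(\mathbb Z/4)^2$. The diagonal blocks of the inverse element are the adjugates of $M_1,M_2$. For a reflection the $M_i$ are therefore scalar, with $M_2=-M_1$. So every element of order $2$ has a block congruent to $-1$, and $-1$ is not in the commutator subgroup of $SL_2(\mathbb Z/4)$.

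(2), (3) The level $2$ subgroups $\Gamma(2)\subset SL(\Lambda_\pm)$ preserve $\Lambda$. In the split case the full groups $SL(\Lambda_\pm)$ do. Identify the mirror with $\mathbb H_1\times\mathbb H_1$. If the form vanishes there to exact order $\nu$, its $\nu$-th normal derivative is a cusp form of weight $k+\nu$ in each variable for these groups.

A quadratic character of $\Gamma(2)$ is trivial on $\Gamma(4)$, which has no cusp form of weight $2$. This gives (2). A non-zero cusp form for $SL_2(\mathbb Z)$ with character of order dividing $Q$ has weight at least $12/Q$. This gives (3).

(4) Embed $\Gamma_9'$ in $\Gamma_1'$ as in (1.3). Since $\Delta_5$ has odd weight, it vanishes on every mirror of $\Gamma_1'$. So the reflection is conjugate to $\pm I$ in $\Gamma_1$ and is trivial modulo $2$.

Now let $t=14$ and $[\Lambda:\Lambda_+\oplus\Lambda_-]=2^b$ with $b\in\{1,2\}$. The Pfaffians of $\Lambda_\pm$ satisfy $d_+d_-=14\cdot2^b$. A vector of $\Lambda$ outside $\Lambda_+\oplus\Lambda_-$ has the form $(x_++x_-)/2$ with $x_\pm\in\Lambda_\pm\setminus2\Lambda_\pm$. Pairing it with $\Lambda_\pm$ shows that both $d_\pm$ are even.

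If $b=2$, pairing two independent such vectors gives $d_+\equiv d_-\bmod4$, contradicting $d_+d_-=56$. So $b=1$ and $\{d_+,d_-\}=\{2,14\}$. As $SL_2(\mathbb Z)$ is transitive on the non-zero vectors modulo $2$, this determines $\pm\gamma$ up to conjugacy. The reflection $[0,1,0]I$ is non-split and has mirror $\{z=\frac12\}$. ∎

We also need five theta blocks in the sense of [GSZ].

**Lemma 1.2.** *The following are Jacobi cusp forms of weight $3$, index $t$ and trivial character.*

| $t$ | form | vertices $(n,l)$ |
|---|---|---|
| 17 | $\psi_1=\eta^{-3}\vartheta^4\vartheta_2^3\vartheta_3^2$ | $(1,8),(3,14)$ |
| 29 | $\psi_2=\eta^{-3}\vartheta^4\vartheta_2\vartheta_3^2\vartheta_4^2$ | $(1,10),(3,18),(5,24)$ |
| 29 | $\psi_3=\eta^{-3}\vartheta^3\vartheta_2^3\vartheta_3^2\vartheta_5$ | $(1,10),(2,15),(4,21),(6,26)$ |
| 41 | $\psi_4=\eta^{-3}\vartheta^2\vartheta_2^3\vartheta_3^2\vartheta_5^2$ | $(1,12),(3,22),(5,28),(9,38)$ |
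| 41 | $\psi_5=\eta^{-3}\vartheta^3\vartheta_2^3\vartheta_3^2\vartheta_7$ | $(1,11),(2,18),(4,25),(6,31),(9,38)$ |

*Proof.* Only the condition $4tn>l^2$ on the monomials $q^nr^l$ needs proof. By convexity it suffices to check it at the vertices of the Newton polygon. By the triple product formula, the vertices of $\eta^{-3}\prod\vartheta_{d_i}$ with $l>0$ are
$$\Bigl(1,\tfrac12\sum d_i\Bigr)+\sum_i\ \sum_{1\le b\le xd_i}(b,d_i),\qquad x\ge0 .$$
The symmetries $z\mapsto-z$ and $z\mapsto z+\tau$ reduce us to $0\le x<\frac12$. These vertices are listed in the table, and all satisfy the inequality. ∎

## §2. Cusp forms of weight 2 and threefolds of general type

Criteria based on a cusp form of low weight usually require control of the singularities (see [GS], [Ma]). For Siegel threefolds and weight $2$ this is unnecessary.

**Proposition 2.1.** *Let $\Gamma\subset Sp_4(\mathbb Q)$ be an arithmetic group with a non-zero cusp form $F$ of weight $2$. Assume one of the following:*

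- *(a) $F$ vanishes on all mirrors of $\Gamma$;*
- *(b) some non-zero cusp form $F'$ of weight $3$ for $\Gamma$ vanishes to order at least $2$ on all mirrors of $\Gamma$.*

*Then $\Gamma\backslash\mathbb H_2$ is of general type.*

*Proof.* We use an eigenvalue computation of Reid–Tai type [T].

**Step 1.** Choose a neat normal subgroup of finite index in $\Gamma$. Let $Y$ be a $\Gamma$-equivariant smooth projective toroidal compactification of its quotient, with normal crossing boundary $D$. The extended Hodge bundle $\mathbb E$ satisfies $S^2\mathbb E\cong\Omega^1_Y(\log D)$ equivariantly [Mu], [FC]. Forms of weight $k$ are sections of $(\det\mathbb E)^k$, and cusp forms vanish on $D$.

Let $G$ be the image of $\Gamma$ in $\operatorname{Aut}Y$ and let $X\to Y/G$ be a resolution. Let $X'$ be the normalization of $X$ in $\mathbb C(Y)$, with its morphism $f:X'\to Y$.

Take a prime divisor $E\subset X$ and a divisor $E'\subset X'$ above it, with inertia group $\langle g\rangle$ of order $n$. At a general point of $E'$ choose coordinates $u_0,u_1,u_2$ such that $E'=\{u_0=0\}$, $g^*u_0=\mathbf e(1/n)u_0$, and $u_1,u_2$ are invariant. Let $y\in Y$ be the image of this point.

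Near $y$ choose a frame $\epsilon_1,\epsilon_2$ of $\mathbb E$ on which a lift of $g$ has eigenvalues $\mathbf e(\alpha_1),\mathbf e(\alpha_2)$. Put $\sigma=\{\alpha_1+\alpha_2\}$, where braces denote the fractional part. The products $\epsilon_1^2,\epsilon_1\epsilon_2,\epsilon_2^2$ form a frame of $\Omega^1_Y(\log D)$. Define $a_E$ by
$$f^*(\epsilon_1^2\wedge\epsilon_1\epsilon_2\wedge\epsilon_2^2)=(\text{unit})\cdot u_0^{na_E}\,\frac{du_0}{u_0}\wedge du_1\wedge du_2 .$$
Note that $a_E>0$ if $y\notin D$.

In the invariant frame $du_0/u_0,du_1,du_2$, the coefficients of $f^*(\epsilon_i\epsilon_j)$ are holomorphic eigenfunctions of $g$. They are therefore divisible by $u_0^{n\{\alpha_i+\alpha_j\}}$. Hence
$$a_E\ge\{2\alpha_1\}+\sigma+\{2\alpha_2\}\ge\sigma+\{2\sigma\},\qquad a_E\equiv3\sigma \bmod 1.\tag{2.1}$$

For a non-zero form $\Phi=\widetilde\Phi\cdot(\epsilon_1\wedge\epsilon_2)^k$ for $\Gamma$, put $v_E(\Phi)=\frac1n\operatorname{ord}_{E'}f^*\widetilde\Phi$. Invariance of $\Phi$ gives
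$$v_E(\Phi)\equiv-k\sigma\bmod1.\tag{2.2}$$
Let $L$ be the $\mathbb Q$-divisor class of weight $1$ on $X$. It is big, being the pull-back of an ample class on the Satake compactification. Since $u_0^n,u_1,u_2$ are coordinates on $X$,
$$kL\sim_{\mathbb Q}\sum_E v_E(\Phi)E,\qquad K_X\sim_{\mathbb Q}3L+\sum_E(a_E-1)E.\tag{2.3}$$

**Step 2.** By (2.3),
$$K_X-L\sim_{\mathbb Q}\sum_E\bigl(v_E(F)+a_E-1\bigr)E.$$
If $v_E(F)>0$, then $v_E(F)\ge1-\{2\sigma\}$ by (2.2). The coefficient of $E$ is then non-negative by (2.1).

Suppose the coefficient is negative. Then $v_E(F)=0$, so $y\notin D$ and $2\sigma\in\mathbb Z$. Since $0<a_E<1$, (2.1) forces $a_E=\sigma=\frac12$ and $2\alpha_1,2\alpha_2\in\mathbb Z$. Thus $g$ is a reflection, $n=2$, the point $y$ lies on its mirror, and the coefficient is $-\frac12$.

In case (a) this contradicts $v_E(F)=0$. So $K_X-L$ is $\mathbb Q$-effective.

In case (b), $v_E(F')+a_E$ is a positive integer for every $E$. At a divisor with negative coefficient we have $v_E(F')\ge2/n=1$. Adding the effective divisor $\sum(v_E(F')+a_E-1)E\sim_{\mathbb Q}K_X$ shows that $2K_X-L$ is $\mathbb Q$-effective. In both cases $K_X$ is big. ∎

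The argument for $F'$ also recovers Freitag's theorem [F] that weight $3$ cusp forms give canonical forms on $X$. Two polarizations need separate treatment.

**Lemma 2.2.** *$\mathcal A_{16}^{com}$ is of general type.*

*Proof.* The conjugation in (1.3) identifies $\Gamma_{16}$ with the group of matrices in $Sp_4(\mathbb Z)$ that are block diagonal modulo $4$ for $\langle e_1,e_3\rangle\oplus\langle e_2,e_4\rangle$. By (1.1), $\Gamma_{16}'$ is the preimage of $H\times H$, where $H$ is the commutator subgroup of $SL_2(\mathbb Z/4)$. The group $H$ has exponent $6$ and contains neither $-1$ nor $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$.

In Step 1 above take for $Y$ the Igusa compactification of level $4$, so that $G=H\times H$ and $n\mid 6$. The form $\Delta_5$ is invariant and vanishes to order $2$ on $D$. Put $v=v_E(\Delta_5)$. We show that $v+2a_E\ge2$ for all $E$. Then $2K_X-L$ is $\mathbb Q$-effective by (2.3).

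We may assume $a_E<1$. As $6\sigma\in\mathbb Z$, (2.1) leaves
$$(\sigma,a_E)=(0,0),\quad(\tfrac16,\tfrac12),\quad(\tfrac12,\tfrac12).$$
If $y\notin D$, then $g$ lifts to an element of finite order in $\Gamma'_{16}$, so $n$ is odd by Lemma 1.1(1). This forces $a_E=0$, which is impossible. Hence $y\in D$ and
$$v\ge\tfrac2n\operatorname{ord}_{E'}f^*D\ge\tfrac13.$$
If $\sigma=\frac16$, then $v\equiv\frac16\bmod 1$, so $v\ge\frac76$ and we are done.

In the other two cases $2\alpha_i\in\mathbb Z$, so $g^2$ acts trivially on the fibre of $\Omega^1_Y(\log D)$ at $y$. Such an element is induced by a translation at the cusp. Indeed, over a point cusp it has the form $Z\mapsto UZ\,{}^tU+S$, with $S^2U$ trivial and hence $U=\pm1$. At a smooth point of $D$ it fixes that component pointwise, and so is a power of the corresponding transvection. Translations have order dividing $4$ on $Y$. Therefore $n\le2$ and $v\ge1$, which settles $\sigma=\frac12$.

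Finally let $\sigma=0$ and $v<2$. Then $n=2$, the point $y$ is smooth on $D$, and $g$ fixes the component through $y$ pointwise. Thus $\pm g$ is the square $x\mapsto x+2\langle x,e\rangle e$ of a primitive transvection. This is block diagonal modulo $4$ only if $e\bmod 2$ lies in one of the two summands. Its blocks are then $1$ and a conjugate of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, so neither it nor its negative lies in $H\times H$. This is a contradiction. ∎

**Lemma 2.3.** *$\mathcal A_{41}^{com}$ is of general type.*

*Proof.* Let $F_1,\dots,F_4$ be the weight $3$ lifts of $\eta^3\vartheta_3\vartheta_4^2$, $\eta^3\vartheta\vartheta_2\vartheta_6$, $\psi_4$ and $\psi_5$. At $s=0$ the function $F_3/F_1$ vanishes, while $F_2/F_1$ and $F_4/F_3$ restrict to
$$f_1=\frac{\vartheta\vartheta_2\vartheta_6}{\vartheta_3\vartheta_4^2},\qquad f_2=\frac{\vartheta\vartheta_7}{\vartheta_5^2}.$$
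The function $f_2$ vanishes on the irreducible modular curve of points of order $7$. The function $f_1$ is not constant on this curve: at $q=0$ it equals
$$\frac{\sin\pi z\,\sin2\pi z\,\sin6\pi z}{\sin3\pi z\,\sin^24\pi z},$$
which has opposite signs at $z=\frac17$ and $z=\frac27$.

So $f_1,f_2$ are algebraically independent, and hence so are $F_2/F_1$, $F_4/F_3$, $F_3/F_1$. The canonical map is therefore generically finite. ∎

*Proof of Theorem 0.1(5).* By a theorem of Dubouis [Gr, Chapter 6], the positive integers that are not sums of four positive squares are
$$1,\ 3,\ 5,\ 9,\ 11,\ 17,\ 29,\ 41,\qquad 2\cdot4^b,\ 6\cdot4^b,\ 14\cdot4^b\quad(b\ge0).\tag{2.4}$$

**(I)** Let $4\nmid t$ and $t=a^2+b^2+c^2+d^2$ with $a,b,c,d>0$. These four numbers do not all have the same parity, so $\vartheta_a\vartheta_b\vartheta_c\vartheta_d$ is a cusp form [GH1, Lemma 1.2]. Its lift has weight $2$ and character $\chi_2$. Lemma 1.1(2) and Proposition 2.1(a) apply.

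**(II)** The remaining values with $4\nmid t$ are $3,9,14,41$. The last is Lemma 2.3.

For $t=3$ take $F=\Delta_1^2$. It vanishes on all mirrors of $\Gamma_3'$, because $\Delta_1$ has odd weight.

For $t=9$ take $F=\operatorname{Lift}(\eta^3\vartheta^*)$, with $Q=6$, and $F'=\operatorname{Lift}(\eta^3\vartheta\vartheta_2^2)$, with $Q=2$. Condition (b) holds by Lemma 1.1(3),(4).

For $t=14$ take $F=\operatorname{Lift}(\eta^2\vartheta_2\vartheta^*)$, with $Q=4$. The Jacobi form vanishes for $z\in\frac12\mathbb Z$, and hence so do its Hecke transforms. By Lemma 1.1(3),(4), $F$ vanishes on all mirrors.

**(III)** Let $4\mid t$. By (1.3) and induction it suffices to treat $t=8,16,20,24,44,68,116$. The case $t=16$ is Lemma 2.2. In the other cases lift the following cusp forms of weight $2$ and index $t/4$, with $Q=4$.

| $t$ | 8 | 20 | 24 | 44 | 68 | 116 |
|---|---|---|---|---|---|---|
| $\phi$ | $\eta^3\vartheta_2$ | $\eta\vartheta_2(\vartheta^*)^2$ | $\eta^2\vartheta_3\vartheta^*$ | $\eta\vartheta_4(\vartheta^*)^2$ | $\eta\vartheta_2\vartheta^*\vartheta_3^*$ | $\eta\vartheta_2(\vartheta_3^*)^2$ |

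By Lemma 1.1(1) the group $\Gamma_t'$ has no mirrors, so Proposition 2.1(a) applies. ∎

*Remark 2.4.* In case (I) the proof shows that the double covering $\ker(\chi_2)\backslash\mathbb H_2$ of $\mathcal A_t$ is already of general type. This includes $t=7$.

## §3. Orders of Jacobi forms and the eight exceptions

As in [GH1, §3], we bound a space of modular forms through its leading Fourier–Jacobi coefficients. The $q$-order used there is replaced by three other orders.

Put
$$\varphi=\frac{\vartheta}{\eta^3}=(r^{1/2}-r^{-1/2})\prod_{n\ge1}\frac{(1-q^nr)(1-q^nr^{-1})}{(1-q^n)^2},$$
which has weight $-1$ and index $\frac12$. We normalize the Weierstrass function by
$$\wp=\tfrac1{12}+\delta^{-1}+\delta q+O(q^2),\qquad\delta=r-2+r^{-1},$$
and differentiate with respect to $2\pi iz$. The polynomial ring $\mathcal R=\mathbb C[\wp,\wp',\wp'']$, with weights $2,3,4$, contains $E_4$ and $E_6$.

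Let $\phi$ be a Jacobi form with a character, of weight $k$ and index $M$, whose $q$-exponents lie in $\nu+\mathbb Z_{\ge0}$. Then
$$\phi=\eta^{24\nu}\varphi^{2M}P,\qquad P\in\mathcal R\ \text{ of weight }\ k-12\nu+2M.\tag{3.1}$$
Indeed, $P$ has index $0$ and trivial character, has poles only at lattice points, and is bounded as $q\to0$. So it is a polynomial in $\wp,\wp',E_4,E_6$ (cf. [EZ, §9]).

For $j\ge2$ let $o_j$ be the order in $\xi$ after substituting $q=\xi^j$, $r=\xi\zeta$. It is a valuation. On a Jacobi form it equals the minimum of $jn+l$ over the monomials $q^nr^l$ that occur. We have $o_j(\varphi)=-\frac12$.

The division polynomials $W_n=\varphi(\tau,nz)/\varphi(\tau,z)^{n^2}$ satisfy the classical identities
$$W_2=-\wp',\quad W_3=3\wp\wp'^2-\tfrac14\wp''^2,\quad W_4=W_2(\wp''W_3-W_2^4),\quad W_5=W_2^3W_4-W_3^3 .$$
We use the following coordinates, which come from Tate's normal form:
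$$h=\frac{W_2^3}{W_3},\qquad c=\frac{W_4}{W_2^5},\qquad \rho=\frac{W_3^3}{W_2^3W_4},\qquad\lambda=\frac{W_2^2W_5}{W_4^2}.$$
In them the identities become
$$\rho=1-\lambda c,\quad 12\wp=h^2\bigl((1+c)^2+4c\rho\bigr),\quad\wp'=-h^3c\rho,\quad\wp''=h^4(1+c)c\rho.\tag{3.2}$$

**Proposition 3.1.** *Let $0\ne P\in\mathcal R$ have weight $d$, and write $o_j=o_j(P)$. Then*
$$o_2\le o_3\le o_5\qquad\text{and}\qquad o_2+o_3+o_5\le d .$$
*If $o_2+o_3+o_5=d$, then $P=h^d\rho^{o_3}c^{o_5}g(\lambda)$ with a polynomial $g$ of degree at most $o_5-o_3$.*

*Proof.* The function $\varphi^dP$ is holomorphic with non-negative $q$-exponents, and $o_j(\varphi)$ does not depend on $j$. So $o_j$ is non-decreasing in $j$.

The product formula gives $o_j(W_n)=\binom n2-\sum_{b\ge1}\max(0,n-bj)$, and hence the following table.

| | $W_2$ | $W_3$ | $W_4$ | $W_5$ | $h$ | $c$ | $\rho$ | $\lambda$ |
|---|---|---|---|---|---|---|---|---|
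| $o_2$ | 1 | 2 | 4 | 6 | 1 | −1 | −1 | 0 |
| $o_3$ | 1 | 3 | 5 | 8 | 0 | 0 | 1 | 0 |
| $o_4$ | 1 | 3 | 6 | 9 | 0 | 1 | 0 | −1 |
| $o_5$ | 1 | 3 | 6 | 10 | 0 | 1 | 0 | 0 |

For $j=2,3,5$ the value of $\lambda=\vartheta_2^2\vartheta_5/(\vartheta\vartheta_4^2)$ at $\xi=0$ is respectively
$$(\zeta+\zeta^{-1})^{-2},\qquad-\zeta^3,\qquad1-\zeta^{-5}.$$
None of these is constant, so the three valuations are trivial on $\mathbb C(\lambda)$. By the table, $c$ is transcendental over $\mathbb C(\lambda)$, and on $\mathbb C(\lambda)(c)$ they are the orders at the distinct points $c=\infty$, $\rho=0$ and $c=0$.

By (3.2), $P=h^dp$ with $p\in\mathbb C[\lambda,c]$. Thus $o_2=d-\deg_cp$, and $\rho^{o_3}c^{o_5}$ divides $p$ over $\mathbb C(\lambda)$. This proves the inequality.

In the case of equality $p=\rho^{o_3}c^{o_5}g(\lambda)$. Here $g$ is a polynomial, being the coefficient of $c^{o_5}$ in $p$. Finally $o_3\le o_4=o_5-\deg g$. ∎

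Let $X$ be a model of $\mathcal A_t^{com}$ as in §2. A section of $mK_X$ has the form $F\,(dZ)^m$, where $F=\sum a(n,l,n')q^nr^ls^{n'}$ has weight $3m$.

**Lemma 3.2.** *Such an $F$ vanishes to order at least $m$ on the mirrors of $\Gamma_t'$. If $[x,y,w]\in\pm\Gamma_t'$ is a non-trivial translation with $x,w\ge0$ and $xw\ge ty^2$, then*
$$a(n,l,n')\ne0\ \Longrightarrow\ nx+ly+n'w\ge m .$$

*Proof.* The first claim is the ramification formula. For the second, divide $\mathbb H_2$ by the translations in $\pm\Gamma_t'$ and attach the toric divisor of the ray through $[x,y,w]$. The map to $X$ extends meromorphically [AMRT], so $F\,(dZ)^m$ is regular along this divisor. Since $dZ$ has a simple pole there, the inequality holds for the primitive element of the ray, and hence for its multiples. ∎

*Proof of Theorem 0.1(1)–(4).*

**Step 1: reduction to Jacobi forms.** The finite group $\Gamma_t^+/\Gamma_t'$ acts on the canonical ring, which is integral over the subring $\bigoplus R_m$ of invariants. Hence $\dim R_m=O(m^b)$ implies $\kappa\le b$. If $R_m=0$ for all $m>0$, then $\kappa=-\infty$.

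Let $0\ne F\in R_m$, $m>0$, have leading term $\phi\,s^\mu$. Lemma 3.2 applied to $B^{t_2}$ gives $\mu\ge m/t_2>0$. Intersecting the divisor of $F$ with the square of an ample class gives $\mu=O(m)$.

Since $V_t$ preserves $F$ up to sign, $q^\mu$ divides $\phi$. So (3.1) reads
$$\phi=\eta^{24\mu}\varphi^{2t\mu}P,\qquad P\text{ of weight } d=3m+(2t-12)\mu .$$
Suppose $jw\ge t$ and $[j,1,w]$ has order $\varepsilon$ modulo $\pm\Gamma_t'$. Then Lemma 3.2 gives
$$o_j(P)\ge m/\varepsilon+(t-j-w)\mu.\tag{3.3}$$
For $(t,6)=1$, (1.1) and (1.2) show that $\varepsilon=1$ if $j+w$ is odd, and $\varepsilon=2$ otherwise. The dimension of $R_m$ is at most the sum over $\mu$ of the dimensions of the spaces of possible $P$.

**Step 2: upper bounds.**

*$t=2,6$.* By (1.2) the reflection $[0,1,0]I$ lies in $\Gamma_t'$, so $P$ vanishes to order at least $m$ on $z=\frac12$. There $\wp'$ has a simple zero and $\wp,\wp''$ are algebraically independent. Hence $\wp'^m$ divides $P$. For $t=2$ this contradicts $d=3m-8\mu$. For $t=6$ we have $d=3m$, so $P\in\mathbb C\wp'^m$ and $\kappa\le1$.

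*$t=4,5$.* The translation $[2,1,t-2]$ lies in $\pm\Gamma_t'$. So $o_2\ge m$, and Proposition 3.1 gives $d\ge3m$, which is false. Thus $\kappa=-\infty$ for $t=2,4,5$.

*$t=11$.* The translations $[2,1,6]$ and $[3,1,4]$ give $o_2\ge\frac m2+3\mu$ and $o_5\ge o_3\ge m+4\mu$. Hence $\frac52m+11\mu\le d=3m+10\mu$, that is, $\mu\le\frac m2$. So $\mu=\frac m2$ and equality holds throughout. By Proposition 3.1, $P$ is unique up to a scalar, and $\kappa\le0$.

*$t=17$.* The translations $[2,1,9]$ and $[3,1,6]$ give $o_2\ge m+6\mu$ and $o_5\ge o_3\ge m+8\mu$. The three lower bounds add up to $d=3m+22\mu$. So for each $\mu$ the form $P$ is unique up to a scalar, and $\kappa\le1$.

*$t=29$.* The translations $[2,1,15]$, $[3,1,10]$ and $[5,1,6]$ give
$$o_2\ge m+12\mu,\qquad o_3\ge m+16\mu,\qquad o_5\ge m+18\mu .$$
These bounds add up to $d=3m+46\mu$. So $P$ lies in a space of dimension at most $2\mu+1$, and $\kappa\le2$.

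**Step 3: lower bounds.** The lifts of the following Jacobi forms are canonical forms on $X$:

- $t=11$: $\eta^3\vartheta^2\vartheta_3$;
- $t=6$: $\eta^3\vartheta^2\vartheta_2$ and $\eta^5\vartheta_2$;
- $t=17$: $\eta^3\vartheta_2^2\vartheta_3$ and $\psi_1$;
- $t=29$: $\eta^3\vartheta_2\vartheta_3\vartheta_4$, $\psi_2$ and $\psi_3$.

For $t=6,17$ the two lifts have different characters, so $\kappa\ge1$. For $t=29$ one quotient of lifts vanishes at $s=0$, and another restricts there to the non-constant function $\psi_3/\psi_2$. So $\kappa\ge2$. All Kodaira dimensions are now determined.

For every $t$ we have $h^1(\mathcal O_X)=0$, since $\pi_1(X)$ is a quotient of $\Gamma_t'$, which has finite abelianization by Kazhdan's property (T). For $t=11$, a minimal model has torsion canonical class by abundance [K1]. The class is trivial because $p_g=1$, and then $h^2(\mathcal O)=0$ by duality. This proves (2)–(4).

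**Step 4: rational connectedness.** By (1.3) we may assume $t=2,4$ or $5$. Since $\kappa=-\infty$, the threefold $X$ is uniruled [K1]. The base of its maximal rationally connected fibration [K2] is not uniruled [GHS], and it is not a curve since $h^1(\mathcal O_X)=0$.

Suppose the base is a surface. Then a general fibre $C$ is a complete rational curve which misses any given curve and any given uniruled surface. The following surfaces in $X$ are uniruled.

- The exceptional divisors of $X\to Y/G$. They are dominated by divisors exceptional over the smooth variety $Y$, and those are ruled.
- The boundary divisors of $Y/G$ over point cusps. They are dominated by toric surfaces.
- The boundary divisor $s=0$ and its $\Gamma_t^+$-translates. Indeed $IB^6\in\Gamma_t'$ acts as $-1$ on the elliptic fibres.
- For $t=2,4$ the translates of $\{z=0\}$, and for $t=5$ all mirrors. They are dominated by $X(4)\times X(4)$, by (1.1) and the proof of Lemma 1.1(2).

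The $\Gamma_t$-classes of one-dimensional cusps correspond to the divisors of $t$, and $V_t$ exchanges $1$ and $t$. So the list contains the whole boundary, except for one class when $t=4$. The form $\Delta_{1/2}$ vanishes at $s=0$ and at $q=0$ but is not a cusp form, so it does not vanish identically on that class.

For $t=2$ and $t=4$, therefore, $C$ misses the divisor of $\Delta_2$ and of $\Delta_{1/2}^2$ respectively. Then $L\cdot C=0$, which is impossible since $L$ is big. For $t=5$ the curve $C$ lies in the locus over which $\mathbb H_2$ is an unramified covering. It then lifts to $\mathbb H_2$, which is also impossible. So the base is a point. ∎

## §4. The commutator coverings of geometric genus one

Recall that $p_g(\mathcal A_t^{com})$ is the sum, over all characters of $\Gamma_t$, of the dimensions of the spaces of weight $3$ cusp forms. The cases $t=1,2,3,4,5,7$ of Theorem 0.2 are in [GH1], and $t=11$ was settled in §3. The following two propositions complete the proof.

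**Proposition 4.1.** *If $t\notin\{1,2,3,4,5,7,9,11\}$, then $p_g(\mathcal A_t^{com})\ge2$.*

*Proof.* By (1.3) we may assume that $4\nmid t$ or $t\in\{8,12,16,20,28,36,44\}$. We find forms with two different characters. For Jacobi forms of indices $M_1,M_2$ we use the cusp form $[\phi_1,\phi_2]=M_2\phi_1'\phi_2-M_1\phi_1\phi_2'$ of [GH1, (1.12)]. It is non-zero unless the divisors of $\phi_1$ and $\phi_2$ are proportional.

Let $t\ne8,16$. If $t=6,14,17,29$ or $41$, then $t$ is a sum of three positive squares. Otherwise it is a sum of four positive squares, not all equal. For $4\nmid t$ this follows from (2.4), and for the five multiples of $4$ one can use the squares $1,9,25$. The lift of $\eta^3\vartheta_a\vartheta_b\vartheta_c$, or of $[\vartheta_a,\vartheta_b]\vartheta_c\vartheta_d$ with $a\ne b$, has character $\chi_2$.

A form with trivial character exists unless $t\le12$ or $t\in\{14,15,16,18,20,24,30,36\}$ [G]. For $t=6,12,15,18,30,36$ there is one with a character of order $3$ [GH1, Theorem 1.4(3)]. For $t=10,14,20$ respectively, the forms
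$$\operatorname{Lift}(\vartheta\vartheta_2)^3,\qquad\operatorname{Lift}(\eta^2[\vartheta_2,\vartheta^*]),\qquad\operatorname{Lift}(\eta\vartheta^*[\vartheta_2,\vartheta^*])$$
have characters of order $4$.

For $t=8,16$ take the cusp forms $\phi=\eta^2[\vartheta,\vartheta^*]$ and $\phi=\eta^6\vartheta_3/\vartheta$ from the proof of [GH1, Theorem 1.4], with coefficients $f(n,l)$. It suffices to show that the lift with character $\chi_4^{-1}$ is also non-zero. For $3\nmid l$, its coefficient at $q^{3/4}r^ls^{3/4}$ is a non-zero multiple of $f(\frac94,l)$. For $t=8$ we have $f(\frac94,4)=f(\frac14,0)\ne0$. For $t=16$ we have $f(\frac94,5)=f(\frac54,-3)=-1$. ∎

**Proposition 4.2.** *$p_g(\mathcal A_9^{com})=1$.*

*Proof.* The lift of $\eta^3\vartheta\vartheta_2^2$ shows that $p_g\ge1$. Let $F\ne0$ be a weight $3$ cusp form for $\Gamma_9$ with a character. After applying $V_9$ if necessary, its $s$-order $\mu$ is at most its $q$-order.

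Let $\nu\ge\mu$ be the $q$-order of its leading coefficient $\phi$. By (1.1), $6\mu$ and $3(\nu-\mu)$ are integers. Write $\phi=\eta^{24\nu}\varphi^{18\mu}P$, where $P$ has weight $d=3-12\nu+18\mu$.

Cuspidality gives $o_2(\phi)>-\frac92\mu$. Lemma 3.2 for $[6,2,6]$ gives $o_3(\phi)\ge\frac12-3\mu$. Thus
$$o_2(P)>\tfrac92\mu-2\nu,\qquad o_3(P)\ge\tfrac12+6\mu-3\nu .$$
Proposition 3.1 now yields $8\nu-3\mu<4$. This leaves $(\mu,\nu)=(\frac16,\frac12)$ and four cases with $\nu=\mu$.

- $\mu=\frac16$. Here $d=4$ and $o_2\ge1$, so $P\in\mathbb C\wp''$. But $\varphi^3\wp''$ has a pole.
- $\mu=\frac13$. Here $d=5$, so $P\in\mathbb C\wp\wp'$ and $o_3=1<\frac32$, a contradiction.
- $\mu=\frac23$. Here $d=7$, $o_2\ge2$ and $o_3\ge3$, contradicting Proposition 3.1.
- $\mu=\frac12$. Here $d=6$ and $o_2,o_3\ge2$, so $P$ is unique up to a scalar.

Suppose $(\mu,\nu)=(\frac16,\frac12)$. Then $d=0$ and we may take $\phi=\eta^3\vartheta^3$, so that $a(\frac12,\frac32,\frac16)=1$. The leading coefficient of $F\circ V_9$ has index $\frac92$ and begins with $q^{1/6}\delta^{3/2}$. It therefore equals $\eta^4\varphi^9P_1$, where $P_1$ has weight $10$, a pole of order at most $9$, and constant term $\delta^{-3}$ in $q$. This forces
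$$P_1=E_4\wp^3-\tfrac14E_6\wp^2+\tfrac1{48}E_4^2\wp-\tfrac1{1728}E_4E_6=\delta^{-3}+\bigl(2+O(\delta^{-1})\bigr)q+\cdots .$$
Hence $a(\frac12,\frac92,\frac76)=2$.

On the other hand, let $U=\left(\begin{smallmatrix}2&9\\-1&-4\end{smallmatrix}\right)$. Then $\operatorname{diag}(U,{}^tU^{-1})\in\Gamma_9$, and $U$ transforms $x^2+3xy+3y^2$ into $x^2+9xy+21y^2$. So $a(\frac12,\frac32,\frac16)$ and $a(\frac12,\frac92,\frac76)$ have the same absolute value, a contradiction.

Thus every such $F$ has character $\chi_2$, has $q$-order and $s$-order $\frac12$, and has a leading coefficient that is unique up to a scalar. So $p_g=1$. ∎

*Remark 4.3.* We do not decide whether all four rationally connected threefolds are unirational, nor whether the Calabi–Yau model of $\mathcal A_{11}^{com}$ can be chosen smooth.
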